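\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\newcommand{\e}{\mathrm e}
\newcommand{\Normal}{\mathsf N}
\newcommand{\soft}{\mathsf S}
\newcommand{\ts}{\theta^\star}
\newcommand{\est}{\widehat\theta}

\title{\bf A two-coordinate proof of the suboptimality of the Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Pathak and Ma that, on certain
diagonal designs, the Lasso misses the minimax rate by a polynomial factor even
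when an oracle tunes it. The proof moves mass from one coordinate of the estimate
to another, and averages the resulting inequality over pairs of coordinates. It
needs no formula for the Lasso, no case analysis on the regularization parameter,
and no binomial anticoncentration. We obtain the full theorem, with the constant
$9/20000$ improved to $1/160$, and the same proof covers every convex penalty that
is invariant under permutations. We also give a short derivation of the minimax
rate, so that the whole separation is proved from first principles.
\end{abstract}

\section{Introduction}

Suppose that we are given a design matrix $X\in\R^{n\times d}$ and a response
\[
y=X\ts+w,\qquad w\sim\Normal(0,\sigma^2I_n),
\]
and wish to estimate $\ts$ in squared Euclidean error. The parameter lies in a set
$\Theta$ indexed by $p\in[0,1]$. For $p>0$ this is the ball
$\{\theta:\|\theta\|_p\le R\}$ of radius $R>0$. For $p=0$ it is the set of vectors
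with at most $s$ nonzero entries, where $s\in\{1,\dots,d\}$. Pathak and
Ma~\cite{PM} studied this problem over the designs
\[
\mathcal X_{n,d}(B)\coloneqq
\Big\{X\in\R^{n\times d}:\tfrac1nX^\T X\succeq\tfrac1BI_d\Big\},
\]
for which the minimax risk is
\[
\mathfrak M\coloneqq\inf_{\est}\ \sup_{X\in\mathcal X_{n,d}(B)}\ \sup_{\ts\in\Theta}
\E\|\est(X,y)-\ts\|_2^2 .
\]
Their main theorem shows that no rule for tuning the Lasso attains this risk up to
constants. Our purpose is to prove that theorem more simply. Throughout, we write
\[
\nu^2\coloneqq\frac{\sigma^2B}{n}
\qquad\text{and, when } p>0,\qquad \tau\coloneqq\frac{\nu}{R}.
\]

\subsection{The lower bound for the Lasso}

For $\lambda>0$, the Lasso~\cite{Tib} is
\begin{equation}\label{eq:lasso}
\est_\lambda\coloneqq\operatorname*{arg\,min}_{\vartheta\in\R^d}
\Big\{\tfrac1n\|X\vartheta-y\|_2^2+2\lambda\|\vartheta\|_1\Big\}.
\end{equation}
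Let $k=\lfloor d/2\rfloor$ and $\alpha\ge1$. As in~\cite{PM}, consider a design
$X_\alpha\in\mathcal X_{n,d}(B)$ with
\[
\frac1nX_\alpha^\T X_\alpha=\frac1B
\begin{pmatrix}\alpha I_k&0\\0&I_{d-k}\end{pmatrix}.
\]
The following is Theorem~3 of~\cite{PM}, with $1/160$ in place of $9/20000$.

\begin{theorem}\label{thm:main}
Let $n\ge d\ge2$, $\sigma,B>0$ and $\alpha\ge1$, and set
\[
M\coloneqq
\begin{dcases}
\frac{\nu^2d}{\alpha}\wedge R^2(\tau^2\alpha)^{1-p/2}\wedge R^2
  &\text{if } p\in(0,1],\\
\frac{\nu^2d}{\alpha}\wedge\nu^2s\alpha &\text{if } p=0.
\end{dcases}
\]
There is a $\ts\in\Theta$ for which, on the design $X_\alpha$,
\[
\E\Big[\inf_{\lambda>0}\|\est_\lambda-\ts\|_2^2\Big]\ge\frac{M}{160}.
\]
\end{theorem}

\noindent Section~\ref{sec:proof-main} contains the proof. Since the infimum is
inside the expectation, $\lambda$ may depend on both $y$ and $\ts$.

\subsection{How large is the gap?}

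To read Theorem~\ref{thm:main} as a statement of suboptimality, one needs the order
of $\mathfrak M$. Let $z\coloneqq(X^\T X)^{-1}X^\T y$ be the least squares estimate,
and let $\soft_\eta(x)\coloneqq\operatorname{sign}(x)(|x|-\eta)_+$ act on vectors
coordinatewise. The next result contains Theorems~1 and~2 of~\cite{PM}.

\begin{theorem}\label{thm:rate}
Let $n\ge d\ge1$ and $\sigma,B>0$. Define $L$ and $\psi$ as follows:
\begin{enumerate}[label=(\alph*)]
\item if $p\in(0,1]$, assume $d^{-2/p}\le\tau^2\le1/\log(\e d)$, and set
$L=\log(\e d\tau^p)$ and $\psi=R^2(\tau^2L)^{1-p/2}$;
\item if $p=0$, set $L=\log(\e d/s)$ and $\psi=\nu^2sL$.
\end{enumerate}
Then, with $\eta=\nu\sqrt{2L}$,
\[
\frac{\psi}{15}\le\mathfrak M\le
\sup_{X\in\mathcal X_{n,d}(B)}\ \sup_{\ts\in\Theta}\E\|\soft_\eta(z)-\ts\|_2^2
\le4\psi .
\]
\end{theorem}

\noindent We prove this in Section~\ref{sec:proof-rate}; it plays no part in the
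proof of Theorem~\ref{thm:main}. Together, the two theorems give the polynomial gap
of~\cite[Corollary~1]{PM}.

\begin{corollary}\label{cor:gap}
Let $d=n\ge2$, $B=\sqrt n$ and $\sigma=R=s=1$. For each $p\in[0,1]$ there are
$X\in\mathcal X_{n,d}(B)$ and $\ts\in\Theta$ with
\[
\E\Big[\inf_{\lambda>0}\|\est_\lambda-\ts\|_2^2\Big]\ge\frac1{160}.
\]
On the other hand, $\mathfrak M\le4\big(\log(\e n)/\sqrt n\big)^{1-p/2}$ as soon as
$n\ge13$.
\end{corollary}

\subsection{Relation to earlier work}

\paragraph{The proof of Pathak and Ma.}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in~\cite{PM}. It solves the Lasso in closed form and splits the range of $\lambda$
in two. It bounds the error on each range by a binomial count, and then applies an
anticoncentration theorem of Greenberg and Mohri~\cite{GM}. We take three things
from that proof, up to constants: the design, the flat signal of height
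$\nu\sqrt\alpha$ (capped at $R$), and the unfavorable noise events for single
coordinates. What is new is the way these events are turned into a lower bound.

\paragraph{Symmetric convex penalties.}
Moving two coordinates toward each other, with their sum fixed, cannot increase a
symmetric convex function. This is the classical transfer principle of majorization
theory~\cite{MOA}, and Lemma~\ref{lem:exchange} below is an instance of it. Lower
bounds for whole classes of penalties also have precedents. Zhang, Wainwright and
Jordan~\cite{ZWJ} treat the prediction error of separable penalties, likewise with
the infimum over $\lambda$ inside the expectation. Bellec~\cite{Bel} gives lower
bounds for the Lasso and other convex estimators. Celentano and
Montanari~\cite{CM} prove asymptotic lower bounds for symmetric convex penalties
under Gaussian design, and Tan, Yang and Rush~\cite{TYR} study the limits of convex
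regularization under rotationally invariant designs. For the Lasso itself, recent
work addresses suboptimal prediction in certain tuning regimes~\cite{Liu} and
instance-dependent estimation rates~\cite{LS}.

\paragraph{Minimax rates.}
The rates in Theorem~\ref{thm:rate} are those of the Gaussian sequence
model~\cite{DJa,Joh}, from which~\cite{PM} imports them by a reduction. Our upper
bound uses the estimator of~\cite{PM} and follows the same plan as theirs. It rests
on a classical risk bound for soft thresholding~\cite{DJb,Joh}, which we reprove.
Our lower bound compares two supports that differ in one index. Its Cauchy--Schwarz
step is the one behind the Hammersley--Chapman--Robbins bound and the constrained
risk inequality of Brown and Low~\cite{BL}. Derumigny and Schmidt-Hieber~\cite{DS}
apply related inequalities to the bias--variance trade-off in sparse models.

\section{Why symmetry makes the Lasso fail}

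On the design $X_\alpha$, the coordinates of $z$ are independent, with
\begin{equation}\label{eq:z}
z_i\sim\Normal(\ts_i,\nu^2/\alpha)\quad(i\le k),
\qquad z_j\sim\Normal(\ts_j,\nu^2)\quad(j>k).
\end{equation}
Up to a term that does not involve $\vartheta$, the squared residual is
\begin{equation}\label{eq:loss}
\frac Bn\|X_\alpha\vartheta-y\|_2^2
=\alpha\sum_{i\le k}(\vartheta_i-z_i)^2+\sum_{j>k}(\vartheta_j-z_j)^2+\text{const}.
\end{equation}
Thus a residual in the first block pulls on the estimate $\alpha$ times as hard as
one in the second, while the penalty cannot tell the blocks apart. Noise of size
$\nu/\sqrt\alpha$ in the first block therefore competes with a signal of size
$\nu\sqrt\alpha$ in the second. The estimate must either keep that noise or lose
that signal. Nothing here is particular to the $\ell_1$ norm, and our proof gives
the following at no extra cost.

\begin{proposition}\label{prop:general}
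In the setting of Theorem~\ref{thm:main}, and for the same $\ts$, let $\est$ be a
random vector that minimizes $\frac1n\|X_\alpha\vartheta-y\|_2^2+f(\vartheta)$ for
some proper convex $f\colon\R^d\to\R\cup\{+\infty\}$ invariant under permutations
of the coordinates. The function $f$ may be random and may depend on $y$ and $\ts$.
Then $\E\|\est-\ts\|_2^2\ge M/160$.
\end{proposition}

We make three remarks. First, Proposition~\ref{prop:general} covers the
norm-constrained Lasso, the elastic net~\cite{ZH} and SLOPE~\cite{SLOPE}, with all
of their parameters chosen by an oracle.

Second, the invariance cannot be dropped. By~\eqref{eq:loss}, the weighted penalty
$\frac{2\eta}B(\alpha\sum_{i\le k}|\vartheta_i|+\sum_{j>k}|\vartheta_j|)$ produces
$\soft_\eta(z)$, which attains the minimax rate.

Third, the argument for $p>0$ in~\cite{PM} invokes the condition
$\tau^2\ge d^{-2/p}$, which is not a hypothesis of their Theorem~3. The proof below
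does not need it.

\paragraph{Proof of Corollary~\ref{cor:gap}.}
Here $\nu^2=n^{-1/2}$. Taking $\alpha=\sqrt n$ gives $M=1$ in
Theorem~\ref{thm:main}. For $n\ge13$ we have $\sqrt n\ge\log(\e n)$, so
Theorem~\ref{thm:rate} applies, with $L\le\log(\e n)$. \qed

\section{Proofs}

Write $\one_S\in\R^d$ for the indicator vector of a set $S$ of indices. For $a>0$,
put
\[
N(a)\coloneqq(R/a)^p\quad\text{if }p>0,\qquad N(a)\coloneqq s\quad\text{if }p=0,
\]
so that $a\one_S\in\Theta$ exactly when $|S|\le N(a)$. Note that
$\lceil t/2\rceil\le t$ for every real $t\ge1$.

\subsection{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:general}}
\label{sec:proof-main}

Let $\est$ be the Lasso at an arbitrary $\lambda$, or any minimizer as in
Proposition~\ref{prop:general}. We use only one property of it.

\begin{lemma}[Exchange]\label{lem:exchange}
If $i\le k<j$ and $\est_i<\est_j$, then $\alpha(z_i-\est_i)\le z_j-\est_j$.
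\end{lemma}

\paragraph{The parameter.}
Let $a=\nu\sqrt\alpha\wedge R$ if $p>0$, and $a=\nu\sqrt\alpha$ if $p=0$. In both
cases $N(a)\ge1$ and $M=(\nu^2d/\alpha)\wedge N(a)a^2$. Let $S$ consist of the last
$m=\lceil(N(a)\wedge d)/2\rceil$ indices, all of which exceed $k$, and set
\[
\ts=a\one_S\in\Theta,\qquad b=a\wedge\frac{\nu}{\sqrt\alpha}.
\]
We have $da^2\ge M$, because either $a^2=\nu^2\alpha$ or $N(a)=1$. Since $k\ge d/3$,
it follows that
\begin{equation}\label{eq:ab}
b\le a\le\alpha b,\qquad kb^2\ge M/3,\qquad ma^2\ge M/2 .
\end{equation}

\paragraph{One pair of coordinates.}
Fix $i\le k$ and $j\in S$, and let $A_{ij}=\{z_i\ge b,\ z_j\le a\}$.
By~\eqref{eq:z},
\[
\Prob(A_{ij})\ge\tfrac12\,\Prob\{\Normal(0,1)\ge1\}\ge\tfrac3{40}.
\]
On $A_{ij}$, either $\est_i\ge b/2$ or $\est_j\le a/2$. Otherwise we would have both
\[
\est_i<\frac b2\le\frac a2<\est_j
\qquad\text{and}\qquad
z_j-\est_j<\frac a2\le\frac{\alpha b}2<\alpha(z_i-\est_i),
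\]
contrary to Lemma~\ref{lem:exchange}. As $\ts_i=0$ and $\ts_j=a$, this shows that
\begin{equation}\label{eq:pair}
\one\{A_{ij}\}\le\frac{4(\est_i-\ts_i)^2}{b^2}+\frac{4(\est_j-\ts_j)^2}{a^2}.
\end{equation}

\paragraph{Averaging over pairs.}
Average~\eqref{eq:pair} over the $km$ pairs and use~\eqref{eq:ab}:
\[
\frac1{km}\sum_{i\le k}\sum_{j\in S}\one\{A_{ij}\}
\le\frac4{kb^2}\sum_{i\le k}(\est_i-\ts_i)^2
  +\frac4{ma^2}\sum_{j\in S}(\est_j-\ts_j)^2
\le\frac{12}M\|\est-\ts\|_2^2 .
\]
The left side does not depend on $\lambda$ or $f$, and its mean is at least $3/40$.
Both results follow, since $\frac1{12}\cdot\frac3{40}=\frac1{160}$. \qed

\subsubsection{Proof of Lemma~\ref{lem:exchange}}

For $0\le\varepsilon\le\est_j-\est_i$, the point $\est+\varepsilon(e_i-e_j)$ lies on
the segment from $\est$ to the vector obtained by swapping its entries $i$ and $j$.
By symmetry and convexity, its penalty is at most that of $\est$. By optimality of
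$\est$, its value in~\eqref{eq:loss} is then at least that of $\est$.
Differentiating at $\varepsilon=0$ gives $\alpha(\est_i-z_i)-(\est_j-z_j)\ge0$. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}\label{sec:proof-rate}

This time let $a=\nu\sqrt L$ and $t=N(a)$. In both cases of the theorem,
$\psi=ta^2$, $\e^L=\e d/N(\nu)$ and $1\le N(\nu)\le d$. Hence $1\le L\le\log(\e d)$,
so $a\ge\nu$, and $a\le R$ when $p>0$. Since $N(x)$ is nonincreasing and $x^2N(x)$
is increasing, we get
\begin{equation}\label{eq:t}
1\le t\le d,\qquad \e^L\le\frac{\e d}t,\qquad d\nu^2\e^{-L}\le\frac\psi\e .
\end{equation}

\paragraph{Lower bound.}
Take $X$ with $\frac1nX^\T X=\frac1BI_d$, and let $\est$ be an estimator whose risk
on this design is at most $r<\infty$ throughout $\Theta$. Draw a uniformly random
set $S$ of $m=\lceil t/2\rceil$ indices, then a uniform $J\in S$, and put
$T=S\setminus\{J\}$. Both $a\one_S$ and $a\one_T$ lie in $\Theta$. Let $P$ and $Q$
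be the laws of $(S,J,y)$ when $y$ is generated from $a\one_S$ and from $a\one_T$,
respectively.

Under $P$, given $(S,y)$, the index $J$ is uniform on $S$. Under $Q$, given $(T,y)$,
it is uniform on the $d-m+1\ge d/2$ indices outside $T$. Therefore
\[
\E_P(a-\est_J)^2\le\frac{2r}t,\qquad \E_Q\,\est_J^{\,2}\le\frac{2r}d .
\]
Given $(S,J)$, the two laws of $y$ are Gaussian with covariance $\sigma^2I_n$ and
means differing by $aXe_J$. So $\Lambda=dP/dQ$ satisfies
$\E_Q\Lambda^2=\e^{a^2/\nu^2}=\e^L$. By Cauchy--Schwarz and~\eqref{eq:t},
\[
a=\E_P[a-\est_J]+\E_Q[\Lambda\est_J]
\le\sqrt{\frac{2r}t}+\sqrt{\frac{\e d}t\cdot\frac{2r}d}
=(1+\sqrt\e)\sqrt{\frac{2r}t}.
\]
Since $2(1+\sqrt\e)^2<15$, we conclude that $r\ge ta^2/15=\psi/15$.

\paragraph{Upper bound.}
We use the following classical estimate~\cite{DJb,Joh}, proved below.

\begin{lemma}\label{lem:soft}
If $\xi\sim\Normal(0,v^2)$ with $0<v\le\nu$, then for all $\mu\in\R$ and $\eta>0$,
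\[
\E(\soft_\eta(\mu+\xi)-\mu)^2
\le\big[\mu^2\wedge(\nu^2+\eta^2)\big]+\nu^2\e^{-\eta^2/(2\nu^2)}.
\]
\end{lemma}

For $X\in\mathcal X_{n,d}(B)$, each $z_i-\ts_i$ is a centered Gaussian variable with
variance at most $\nu^2$. Our threshold satisfies $\nu^2+\eta^2\le3a^2$. Moreover,
every $\ts\in\Theta$ has $\sum_i[(\ts_i)^2\wedge a^2]\le ta^2$. This is clear for
$p=0$, and follows from $x^2\wedge1\le|x|^p$ for $p>0$. Summing
Lemma~\ref{lem:soft} over the coordinates and using~\eqref{eq:t},
\[
\E\|\soft_\eta(z)-\ts\|_2^2\le3ta^2+d\nu^2\e^{-L}\le4\psi ,
\]
which completes the proof. \qed

\subsubsection{Proof of Lemma~\ref{lem:soft}}

By symmetry, assume $\mu\ge0$. The error $\delta=\soft_\eta(\mu+\xi)-\mu$ is the
point of $[\xi-\eta,\xi+\eta]$ nearest to $-\mu$. If $\xi>\eta$, then
$\delta=\xi-\eta$. Otherwise $\xi-\eta\le\delta\le0$ and
$\delta\ge(-\mu)\wedge(\xi+\eta)$. In either case,
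\[
\delta^2\le(\xi-\eta)^2\qquad\text{and}\qquad
\delta^2\le\mu^2+(|\xi|-\eta)_+^2 .
\]
The first bound has mean at most $\nu^2+\eta^2$. For the second, the density
$\varphi$ of $\xi$ satisfies $\varphi(x+\eta)\le\varphi(x)\e^{-\eta^2/(2\nu^2)}$ for
$x\ge0$, so
\[
\E(|\xi|-\eta)_+^2=2\int_0^\infty x^2\varphi(x+\eta)\,dx
\le\nu^2\e^{-\eta^2/(2\nu^2)} .
\]
Taking the smaller of the two bounds gives the claim. \qed

\end{document}
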